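\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\cmax}{\mathrm{C}^*_{\max}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}

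\begin{document}

\title[Short proofs of approximation theorems]{Short proofs of finite-dimensional approximation theorems for operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main theorems of Clou\^atre and Dor-On on residually finite-dimensional operator algebras. Their characterization by extremal representations and the $\rC^*$-envelope is reduced to one separation argument for a convex cone. Their criterion in terms of semigroup coactions is obtained by comparing kernels, which embeds the maximal $\rC^*$-cover in a product of maximal $\rC^*$-covers of quotients. Neither proof quotes the theorems of Exel--Loring or Voiculescu, and neither needs separability. The second proof also applies to submonoids of amenable groups with the finite divisor property.
\end{abstract}

\maketitle

\section{Introduction}

When matrix representations determine all the matrix norms of an operator algebra, the algebra is called \emph{residually finite-dimensional} (RFD). Exel and Loring \cite{EL} showed that every $*$-representation of an RFD $\rC^*$-algebra is a strong limit of finite-dimensional ones. For non-selfadjoint algebras this can fail, as Hartz \cite{Har} discovered. Clou\^atre and Dor-On \cite{CD} identified representations for which it remains true, and algebras all of whose representations can be approximated. The purpose of this paper is to prove their theorems more simply.

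Section \ref{S:approx} contains the two tools we need. Throughout, a \emph{representation} is a completely contractive homomorphism. We say that $\pi:\A\to B(\fH)$ has \emph{finite rank} if $\rC^*(\pi(\A))\fH$ is finite-dimensional. Following \cite{CD}, a net $(\pi_\alpha)$ of finite rank representations on $\fH$ is a \emph{finite-dimensional approximation} for $\pi$ if $\pi_\alpha(a)\to\pi(a)$ strongly for all $a\in\A$. It is an \emph{Exel--Loring approximation} if the convergence is $*$-strong, meaning that the adjoints converge strongly too.

In Section \ref{S:char} we prove the following two results. They are \cite[Theorems 1.1 and 1.2]{CD}, with the separability assumption removed from the first.

\begin{theorem}\label{T:A}
For an arbitrary operator algebra $\A$, these conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\A$ is RFD.
\item All extremal representations of $\A$ have finite-dimensional approximations.
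\item All extremal representations of $\A$ have Exel--Loring approximations.
\item The restriction to $\A$ of any $*$-representation of the $\rC^*$-envelope $\rC^*_e(\A)$ has an Exel--Loring approximation.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:B}
The maximal $\rC^*$-cover $\cmax(\A)$ is RFD exactly when all representations of $\A$ have Exel--Loring approximations.
\end{theorem}

In \cite{CD}, condition (iv) is reached through the Exel--Loring theorem, Arveson's theorem on boundary representations, three permanence lemmas for approximations, and Voiculescu's theorem. We use instead the fact that $\rC^*_e(\A)$ is a quotient of an RFD $\rC^*$-cover. This shortcut is implicit in work of Thompson \cite[Section 5]{Tho}, who showed that the representations with Exel--Loring approximations are those that extend to the largest RFD $\rC^*$-cover. What remains is the Exel--Loring theorem, which is itself a special case of Theorem \ref{T:A}, so we prove it rather than quote it. Our argument is closest to that of Hartz \cite[Section 2]{Har}, which relies on matrix convexity and the Effros--Winkler separation theorem; see also \cite[Theorem 3.8]{ANT}. By working with a cone and normalizing afterwards, we get by with the ordinary Hahn--Banach theorem.

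Section \ref{S:coact} concerns the criterion from which all the applications in \cite{CD} are derived. A coaction of a semigroup $P$ on $\A$ determines quotients $\Q_F$ of $\A$, indexed by the finite sets $F\subset P$, and the coaction is called RFD if every $\cmax(\Q_F)$ is RFD. We write $\A_r(P)$ for the operator algebra generated by the left regular representation $\lambda$ of $P$.

\begin{theorem}\label{T:C}
Let $P$ be a cancellative semigroup such that $\A_r(P)$ has a character taking the value $1$ at every $\lambda_p$. For any coaction of $P$ on an operator algebra $\A$, the canonical $*$-homomorphism
\begin{equation}\label{E:embed}
\cmax(\A)\longrightarrow\prod_F\cmax(\Q_F)
\end{equation}
is injective. In particular, if the coaction is RFD, then $\cmax(\A)$ is RFD.
\end{theorem}

The last assertion is \cite[Theorem 1.3]{CD}, where it is also assumed that $\A$ is separable and that $P$ is countable and has the finite divisor property. The proof there applies Theorem \ref{T:B} in both directions, and uses Voiculescu's theorem to transfer an approximation from one faithful representation to another. Thompson's result could replace that transfer, but it too rests on the Exel--Loring theorem. Our proof keeps two ideas from \cite{CD}, namely truncating the regular representation and undoing the coaction with the character. However, it never constructs a finite-dimensional representation. It is a chain of inclusions between kernels, and it depends only on the elementary Lemma \ref{L:kernel}. For the universal $\rC^*$-algebra of one contraction, a related factorization through nilpotent quotients appears in work of Courtney and Sherman \cite[Section 5]{CS}.

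The same argument covers some semigroups that have no such character (Theorem \ref{T:amenable}). Finally, in Section \ref{S:appl} we recover the applications \cite[Theorems 1.4 and 1.5]{CD} to algebras of semigroups and of functions.

\section{Finite-dimensional approximations}\label{S:approx}

\subsection{Covers and dilations}

Operator algebras are norm closed, and need not be unital or separable. A \emph{$\rC^*$-cover} of $\A$ is a $\rC^*$-algebra generated by a completely isometric copy of $\A$, which we identify with $\A$. A representation $\theta$ on $\fK\supset\fH$ is a \emph{dilation} of a representation $\pi$ on $\fH$ if $\pi(a)=P_\fH\theta(a)|_\fH$ for all $a\in\A$. The dilation is \emph{trivial} if $\fH$ reduces $\theta(\A)$, and $\pi$ is \emph{extremal} if it has only trivial dilations. We use the following standard facts, all of which are also used in \cite{CD}.

\begin{enumerate}[(a)]
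\item There is a $\rC^*$-cover $\cmax(\A)$ to which every representation $\pi$ of $\A$ in a $\rC^*$-algebra extends as a $*$-homomorphism \cite[Proposition 2.4.2]{BLM}. The extension is unique, and we denote it by $\widehat\pi$.
\item There is a $\rC^*$-cover $\rC^*_e(\A)$ onto which every $\rC^*$-cover maps by a $*$-homomorphism fixing $\A$ \cite[Theorem 4.3.1 and Proposition 4.3.5]{BLM}.
\item If $\A\subset B(\fK)$ and $I\notin\A$, then every representation of $\A$ on a Hilbert space extends to a unital representation of $\A+\bC I$ (Meyer's theorem; see \cite[Theorem 2.1.13]{BLM}).
\item A unital representation of a unital operator algebra has a unital dilation whose unital dilations are all trivial \cite[Theorems 1.1 and 1.2]{DM}.
\end{enumerate}

Facts (b)--(d) are needed only for Theorem \ref{T:A}. The next lemma is well known.

\begin{lemma}\label{L:extremal}
Every representation of $\A$ has an extremal dilation, and every extremal representation extends to a $*$-representation of any $\rC^*$-cover $\fB$.
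\end{lemma}

\begin{proof}
Adjoin a new unit to $\fB$, and let $\A^1=\A+\bC1\subset\fB^1$. By (c), representations of $\A$ correspond to unital representations of $\A^1$, and dilations correspond to unital dilations. Thus the first claim is (d). Now let $\pi$ be an extremal representation on $\fH$. Applying Arveson's extension theorem and Stinespring's theorem \cite{Pau} to its unital extension, we obtain a $*$-representation $\sigma$ of $\fB^1$ such that $\sigma|_\A$ dilates $\pi$. Then $\fH$ reduces $\sigma(\A)$, hence $\sigma(\fB)$, and $b\mapsto\sigma(b)|_\fH$ extends $\pi$.
\end{proof}

\subsection{Kernels and limits}

Our first tool isolates an observation from the proof of \cite[Theorem 3.3]{CD}. The representations in it need not have finite rank.

\begin{lemma}\label{L:kernel}
Let $\pi_\alpha$ and $\pi$ be representations of $\A$ on $\fH$ such that $\pi_\alpha(a)\to\pi(a)$ $*$-strongly for all $a\in\A$. Then $\bigcap_\alpha\ker\widehat\pi_\alpha\subset\ker\widehat\pi$.
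\end{lemma}

\begin{proof}
The maps $\widehat\pi_\alpha$ are contractive, and multiplication is $*$-strongly continuous on bounded sets. Hence the elements $b\in\cmax(\A)$ with $\widehat\pi_\alpha(b)\to\widehat\pi(b)$ $*$-strongly form a $\rC^*$-subalgebra. It contains $\A$, so it is all of $\cmax(\A)$.
\end{proof}

The second tool is due to Exel and Loring \cite[Theorem 2.4]{EL}. The separation step below is the classical one from the theory of weak containment \cite[Section 3.4]{Dix}, carried out in $\bM_n(\fB)$.

\begin{proposition}\label{P:EL}
Every $*$-representation $\sigma:\fB\to B(\fH)$ of an RFD $\rC^*$-algebra is a pointwise strong limit of finite rank $*$-representations on $\fH$.
\end{proposition}

\begin{proof}
We may assume that $\dim\fH=\infty$ and, after adjoining a unit, that $\fB$ and $\sigma$ are unital. Fix an orthonormal tuple $\xi=(\xi_1,\dots,\xi_n)$ in $\fH$. Consider the functionals
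\[
f_{\rho,\eta}(x)=\langle\rho^{(n)}(x)\eta,\eta\rangle,\quad x\in\bM_n(\fB),
\]
where $\rho$ is a unital $*$-representation on a finite-dimensional space $\fK$ and $\eta\in\fK^n$ is arbitrary. Taking direct sums shows that they form a convex cone.

The weak-$*$ closure of this cone contains the functional $f_{\sigma,\xi}$ defined by the same formula. Otherwise, the Hahn--Banach theorem gives $x\in\bM_n(\fB)$ with $\re f_{\sigma,\xi}(x)<0$ and $\re f_{\rho,\eta}(x)\geq0$ for all $\rho$ and $\eta$. The latter says that $\rho^{(n)}(\re x)\geq0$ for all $\rho$. As $\fB$ is RFD, this forces $\re x\geq0$, which contradicts the former.

Testing on matrices with one non-zero entry, we obtain a net $(\rho_\alpha,\eta^\alpha)$ with
\begin{equation}\label{E:coeff}
\langle\rho_\alpha(b)\eta^\alpha_j,\eta^\alpha_i\rangle\longrightarrow\langle\sigma(b)\xi_j,\xi_i\rangle,\quad b\in\fB,\ 1\leq i,j\leq n.
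\end{equation}
The case $b=1$ says that the Gram matrix of $\eta^\alpha$ tends to the identity. The Gram--Schmidt process therefore moves these vectors by amounts tending to zero, so we may take each $\eta^\alpha$ to be orthonormal. Since $\dim\fH=\infty$, there are then isometries $W_\alpha:\fK_\alpha\to\fH$ with $W_\alpha\eta_i^\alpha=\xi_i$. The finite rank $*$-representation $W_\alpha\rho_\alpha(\cdot)W_\alpha^*$ has the left side of \eqref{E:coeff} as its matrix coefficient at $\xi_j,\xi_i$.

As $\xi$ was arbitrary, $\sigma$ lies in the closure of the finite rank $*$-representations for pointwise weak operator convergence. If $(\sigma_\beta)$ is a net of these converging to $\sigma$, then for $b\in\fB$ and $h\in\fH$ we have
\[
\|\sigma_\beta(b)h-\sigma(b)h\|^2=\langle\sigma_\beta(b^*b)h,h\rangle-2\re\langle\sigma_\beta(b)h,\sigma(b)h\rangle+\|\sigma(b)h\|^2\longrightarrow0.\qedhere
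\]
\end{proof}

\section{Characterizing residual finite-dimensionality}\label{S:char}

Both characterizations now follow quickly.

\begin{proof}[Proof of Theorem \ref{T:A}]
(i) $\Rightarrow$ (iv): Embed $\A$ completely isometrically in a product of matrix algebras. The $\rC^*$-algebra $\fB$ that it generates there is RFD, and by (b) there is a $*$-homomorphism $\kappa:\fB\to\rC^*_e(\A)$ fixing $\A$. Given a $*$-representation $\sigma$ of $\rC^*_e(\A)$, apply Proposition \ref{P:EL} to $\sigma\circ\kappa$. The resulting net converges strongly at both $a$ and $a^*$ for every $a\in\A$, so its restriction to $\A$ is an Exel--Loring approximation for $\sigma|_\A$.

(iv) $\Rightarrow$ (iii): By Lemma \ref{L:extremal}, extremal representations extend to $\rC^*_e(\A)$.

(iii) $\Rightarrow$ (ii): This is immediate from the definitions.

(ii) $\Rightarrow$ (i): By Lemma \ref{L:extremal}, a completely isometric representation has an extremal dilation $\pi$, which is again completely isometric. If $(\pi_\alpha)$ is a finite-dimensional approximation for $\pi$, then
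\[
\|x\|=\|\pi^{(n)}(x)\|\leq\sup_\alpha\|\pi_\alpha^{(n)}(x)\|,\quad x\in\bM_n(\A).
\]
Each $\pi_\alpha$ is the direct sum of a matrix representation and a zero representation, so $\A$ is RFD.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
If $\cmax(\A)$ is RFD and $\pi$ is a representation of $\A$, apply Proposition \ref{P:EL} to $\widehat\pi$ and restrict to $\A$. Conversely, let $\cmax(\A)\subset B(\fH)$, and let $(\pi_\alpha)$ be an Exel--Loring approximation for the inclusion of $\A$ in $B(\fH)$. The $*$-representations $\widehat\pi_\alpha$ have finite rank, and they separate points by Lemma \ref{L:kernel}.
\end{proof}

\section{Embedding the maximal cover via semigroup coactions}\label{S:coact}

We first recall the setting of \cite[Section 4]{CD}. All tensor products of algebras are minimal. Let $P$ be a cancellative semigroup, and define isometries on $\ell^2(P)$ by $\lambda_pe_r=e_{pr}$. They generate the operator algebra $\A_r(P)$ and the $\rC^*$-algebra $\rC^*_r(P)$. Put $\R_p=\{r\in P:p\in Pr\}$. The \emph{finite divisor property} (FDP) means that each $\R_p$ is finite.

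For a finite set $F\subset P$, let $E_F$ be the projection onto the closed span of the vectors $e_r$ with $r\in\bigcup_{p\in F}\R_p$. If $st\in\R_p$ then $t\in\R_p$, so the range of $E_F$ is invariant under each $\lambda_s^*$. Hence $\pi_F(x)=E_FxE_F$ defines a representation of $\A_r(P)$. Since $r\in\R_{r^2}$, the projections $E_F$ increase to $I$.

\begin{definition}
A \emph{coaction} of $P$ on $\A$ is a completely isometric homomorphism $\delta:\A\to\A\otimes\A_r(P)$ for which the subspaces
\[
\A_p=\{a\in\A:\delta(a)=a\otimes\lambda_p\},\quad p\in P,
\]
have dense span. Let $\I_F$ be the closed ideal generated by those $\A_p$ with $\pi_F(\lambda_p)=0$, and let $\Q_F=\A/\I_F$. The coaction is \emph{RFD} if $\cmax(\Q_F)$ is RFD for every finite $F\subset P$.
\end{definition}

The quotient maps extend to $*$-homomorphisms $\kappa_F:\cmax(\A)\to\cmax(\Q_F)$, and these are the components of \eqref{E:embed}. A representation $\rho$ of $\A$ that vanishes on $\I_F$ factors through a representation of $\Q_F$, so $\widehat\rho$ factors through $\kappa_F$. Thus
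\begin{equation}\label{E:factor}
\rho(\I_F)=0\quad\Longrightarrow\quad\ker\kappa_F\subset\ker\widehat\rho.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:C}]
Extend the given character to a functional $f$ of norm one on $B(\ell^2(P))$, fix $s\in P$, and put $\omega(x)=f(\lambda_sx)$. Then $\|\omega\|=\omega(I)=1$, so $\omega$ is a state, and $\omega(\lambda_p)=1$ for all $p$. In the GNS representation, the cyclic vector is therefore fixed by each contraction $\lambda_p$ and by its adjoint. Hence $\omega$ is multiplicative on $\rC^*_r(P)$.

Let $\fB=\cmax(\A)\subset B(\fH)$. The coaction extends to a $*$-homomorphism
\[
\widehat\delta:\fB\to\fB\otimes\rC^*_r(P)\subset B(\fH\otimes\ell^2(P)).
\]
The $*$-endomorphism $(\id\otimes\omega)\circ\widehat\delta$ of $\fB$ fixes every $\A_p$ pointwise, so it is the identity. Thus $\widehat\delta$ is injective.

Now consider the representations $\delta_F=(\id\otimes\pi_F)\circ\delta$ of $\A$. For $a\in\A_p$ we have $\delta_F(a)=a\otimes\pi_F(\lambda_p)$, so $\delta_F$ vanishes on $\I_F$. Moreover,
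\[
\delta_F(a)=(I\otimes E_F)\delta(a)(I\otimes E_F)\longrightarrow\delta(a)
\]
$*$-strongly for all $a\in\A$. By \eqref{E:factor} and Lemma \ref{L:kernel},
\begin{equation}\label{E:chain}
\bigcap_F\ker\kappa_F\subset\bigcap_F\ker\widehat\delta_F\subset\ker\widehat\delta=\{0\}.
\end{equation}
This proves that \eqref{E:embed} is injective. The last assertion follows because residual finite-dimensionality passes to products and to subalgebras.
\end{proof}

Nothing further is needed for \cite[Theorem 1.3]{CD}. We add a variant, in which the character is borrowed from an ambient group.

\begin{theorem}\label{T:amenable}
Let $P$ be a submonoid of an amenable group $G$, and suppose that $P$ has FDP. Then \eqref{E:embed} is injective for every coaction $\delta$ of $P$ on an operator algebra $\A$. In particular, if $\delta$ is RFD, then so is $\cmax(\A)$.
\end{theorem}

\begin{proof}
Let $u$ be the left regular representation of $G$. As in Fell's absorption principle, the unitary $e_r\otimes e_g\mapsto e_r\otimes e_{rg}$ on $\ell^2(P)\otimes\ell^2(G)$ conjugates $\lambda_p\otimes I$ to $\lambda_p\otimes u_p$. Hence $\delta\otimes I$ is unitarily equivalent to a representation sending $a\in\A_p$ to $\delta(a)\otimes u_p$. Composing with $\delta^{-1}\otimes\id$, we obtain a representation $\gamma:\A\to\A\otimes\rC^*_r(G)$ with $\gamma(a)=a\otimes u_p$ for $a\in\A_p$. By amenability, $\rC^*_r(G)$ has a character equal to $1$ on every $u_g$. So $\widehat\gamma$ is injective, as in the previous proof.

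For a finite set $S\subset G$, let $S'=PS\cap P^{-1}S$, which contains $S$. If $ps=q^{-1}t$ with $p,q\in P$ and $s,t\in S$, then $ts^{-1}\in P$ and $p\in\R_{ts^{-1}}$. Thus $S'$ is finite. Also, $S'$ is the difference of the nested sets $PS$ and $PS\setminus P^{-1}S$, both of which are invariant under left multiplication by $P$. Therefore, with $\cmax(\A)\subset B(\fH)$, the compression $\gamma_S$ of $\gamma$ to $\fH\otimes\ell^2(S')$ is a representation.

Let $F=P\cap S'(S')^{-1}$. Then $\gamma_S$ vanishes on $\A_p$ for $p\notin F$, while $\pi_F(\lambda_p)e_1=e_p\neq0$ for $p\in F$. Hence $\gamma_S$ vanishes on $\I_F$. As $S$ increases to $G$, we have $\gamma_S(a)\to\gamma(a)$ $*$-strongly for all $a\in\A$, and we conclude as in \eqref{E:chain}.
\end{proof}

\begin{example}
The affine maps $a(x)=2x$ and $b(x)=2x+1$ generate a free monoid inside a solvable group, so Theorem \ref{T:amenable} applies to the free monoid on two generators. Theorem \ref{T:C} does not, because $\|\lambda_a+\lambda_b\|=\sqrt2<2$.
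\end{example}

\section{Semigroup algebras and function algebras}\label{S:appl}

In both applications the quotients $\Q_F$ are finite-dimensional. Such coactions are RFD by the following result of Clou\^atre and Ramsey \cite[Theorem 5.1]{CR}, whose proof we include.

\begin{lemma}\label{L:fd}
If $\Q$ is a finite-dimensional operator algebra, then $\cmax(\Q)$ is RFD.
\end{lemma}

\begin{proof}
Let $\cmax(\Q)\subset B(\fH)$. Every $h\in\fH$ lies in the finite-dimensional invariant subspace $\bC h+\Q h$. So the compressions of $\Q$ to its finite-dimensional invariant subspaces form a net of finite rank representations converging $*$-strongly to the inclusion. Apply Lemma \ref{L:kernel}.
\end{proof}

\subsection{Semigroup algebras}

The next statement is \cite[Theorem 1.4]{CD} without its countability and independence assumptions. Katsoulis \cite{Kat} has already strengthened that theorem, by means of an absorption principle that does not require independence. For our purposes the unitary from Fell's original principle is enough.

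\begin{corollary}
Let $P$ and $Q$ be subsemigroups of groups $G$ and $H$, where $Q$ is left-amenable and has FDP. Let $\varphi:G\to H$ be a homomorphism that maps $P$ into $Q$ and is finite-to-one on $P$. Then $Q$ has an RFD coaction on $\A_r(P)$, and $\cmax(\A_r(P))$ is RFD.
\end{corollary}

\begin{proof}
Define a unitary on $\ell^2(P)\otimes\ell^2(H)$ by $W(e_r\otimes e_h)=e_r\otimes e_{\varphi(r)h}$. For $a\in\A_r(P)$, let $\delta(a)$ be the restriction of $W(a\otimes I)W^*$ to the invariant subspace $\ell^2(P)\otimes\ell^2(Q)$. Then $\delta$ is a representation with $\delta(\lambda^P_p)=\lambda^P_p\otimes\lambda^Q_{\varphi(p)}$. For any $s\in Q$, its further restriction to $W(\ell^2(P)\otimes e_s)$ is unitarily equivalent to the identity representation. So $\delta$ is completely isometric, and is a coaction.

For finite $F\subset Q$, the range of $E_F$ is spanned by finitely many basis vectors. By cancellation, $\pi_F(\lambda^Q_q)\neq0$ for only finitely many $q$. Thus $\I_F$ contains all but finitely many $\lambda^P_p$, and $\delta$ is RFD by Lemma \ref{L:fd}.

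By Day's theorem \cite{Day}, left-amenability gives a net of probability vectors $m_\alpha\in\ell^1(Q)$ with $\|\lambda^Q_qm_\alpha-m_\alpha\|_1\to0$ for all $q$. The unit vectors $m_\alpha^{1/2}\in\ell^2(Q)$ are then asymptotically invariant. A weak-$*$ cluster point of their vector states equals $1$ on every $\lambda^Q_q$, so it is a character on $\A_r(Q)$. Theorem \ref{T:C} now applies.
\end{proof}

\subsection{Function algebras}

We finish with \cite[Theorem 1.5]{CD}, using the coaction constructed there. We write $f_\zeta(z)=f(\zeta z)$ and $\bN=\{0,1,2,\dots\}$.

\begin{corollary}
Let $\Omega\subset\bC^n$ be invariant under multiplication by $\bT$. Let $\A$ be an operator algebra of functions on $\Omega$ that is densely spanned by homogeneous polynomials. If $f\mapsto f_\zeta$ is a completely isometric automorphism of $\A$ for each $\zeta\in\bT$, then $\bN$ has an RFD coaction on $\A$, and $\cmax(\A)$ is RFD.
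\end{corollary}

\begin{proof}
The function $\delta(f):\zeta\mapsto f_\zeta$ is norm continuous for homogeneous $f$, and so for all $f\in\A$ by density. Thus $\delta$ is a completely isometric homomorphism into $\rC(\bT;\A)=\A\otimes\rC(\bT)$. It sends a homogeneous polynomial $f$ of degree $k$ to $f\otimes\zeta^k$. Identifying $\A_r(\bN)$ with the disc algebra, we see that $\delta$ is a coaction, and that evaluation at $1$ is a character as in Theorem \ref{T:C}. The ideal $\I_F$ contains all homogeneous polynomials in $\A$ of degree greater than $\max F$, so $\Q_F$ is finite-dimensional. Apply Lemma \ref{L:fd} and Theorem \ref{T:C}.
\end{proof}

\end{document}
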